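# Proof of Ferromagnetic to Paramagnetic Reentrance in Potts Spin Glasses on Euclidean Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Renormalization-group calculations by Gingras and Sørensen indicated that the three-state $\pm J$ Potts model on hierarchical lattices loses its ferromagnetic order upon cooling. They left open whether this can happen on a Euclidean lattice. We prove that it can, in every dimension $d\ge2$. For large $Q$, the $Q$-state model is reentrant on the ordinary Lieb lattice over an interval of bond concentrations. For every $Q\ge3$ and every sufficiently small concentration of antiferromagnetic bonds, it is reentrant on a periodically site-diluted hypercubic lattice. On a further family of periodic lattices we obtain reentrance at every antiferromagnetic concentration between $0$ and $1/2$, and find the limiting reentrant boundary exactly. In each case the low-temperature phase is a true paramagnet, with a unique Gibbs state and exponential decay of correlations at arbitrarily low temperature.

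## I. Introduction

Quenched competing interactions weaken the order of a magnet. A long-standing question is whether they can make that order disappear upon *cooling*, so that the system reenters a disordered phase [1]. Exactly solved periodic models show that frustration can do this [2]. With independent random bonds the question is harder, because the usual correlation inequalities fail and rare regions must be controlled down to zero temperature.

Gingras and Sørensen [3] found numerically that the three-state $\pm J$ Potts model is reentrant on hierarchical lattices. They attributed the effect to antiferromagnetic correlations that develop at low temperature but cannot become long-ranged, and they raised the question of Euclidean lattices. Later work on this model has remained largely numerical or hierarchical [4,5]. Weak reentrance has also been found numerically in the square-lattice Ising spin glass [6], and reentrance has been studied in infinite-range glasses [7].

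The closest rigorous result is due to Pei [8]. It gives a computer-assisted proof of reentrance for the Ising spin glass at one disorder strength, on a square lattice whose edges are replaced by networks of 20,032 bonds. We know of no corresponding theorem for the Potts spin glass, which lacks the gauge symmetry of the Ising model.

In this paper we prove reentrance for the Hamiltonian of Ref. [3] on periodic lattices in all dimensions $d\ge2$. For large $Q$, one extra site per edge is enough. For every $Q\ge3$, including $Q=3$, reentrance occurs at arbitrarily weak frustration on periodic subgraphs of $\mathbb Z^d$. All proofs are analytic.

Two ideas in our second construction have precedents. At infinite branching number, the sign of a mean coupling decides the phase of a hierarchical lattice [5]. Long chains that freeze upon cooling, in units joined in series, appear in Ref. [8]. The argument for the Lieb lattice is of a different kind.

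## II. Model and Method

The Hamiltonian is
$$H=-\sum_{\langle i,j\rangle}J_{ij}\,\delta_{\sigma_i,\sigma_j},\qquad \sigma_i\in\{1,\dots,Q\},\quad Q\ge3. \tag{1}$$
The bonds are independent, with $J_{ij}=+1$ with probability $x$ and $J_{ij}=-1$ otherwise. We write $y=e^{1/T}$ and denote the disorder average by $\mathbb E$. Distances are in the maximum norm, and $C,c$ are positive constants that may change from line to line.

A pair weight $e^{K\delta}$ has transmissivity $t=(e^K-1)/(e^K+Q-1)$, so that
$$K=f(t)=\ln\frac{1+(Q-1)t}{1-t}. \tag{2}$$
Couplings in parallel add, and transmissivities in series multiply. The two kinds of bond have
$$t_+=\frac{y-1}{y+Q-1},\qquad t_-=-\frac{y-1}{1+(Q-1)y},\qquad |t_-|\le t_+\le(Q-1)|t_-|<1. \tag{3}$$
In particular, the coupling of any chain of bonds satisfies $|K|\le1/T$.

**Lattices.** Each lattice is built on a backbone $\mathbb Z^d$ with $d\ge2$. The *Lieb lattice* has one extra site at the midpoint of each backbone edge.

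A *necklace lattice*, with parameters $b$ and $m$, has a *hub* at each backbone site. A *bundle* consists of $m$ disjoint chains of $b$ bonds joining two hubs. Each backbone edge is replaced by $m$ bundles in series, separated by $m-1$ further hubs. We use two kinds of hub.

- A *point hub* is a single site.
- A *cubic hub* is a cube of $\mathbb Z^d$ with $n=2dm+1$ sites per side. The chains are straight lines between facing faces. They are attached at pairwise non-adjacent *contacts* in the interiors of those faces.

With cubic hubs, the lattice is simply $\mathbb Z^d$ with a periodic set of sites deleted.

**Phases.** Order is measured on the backbone, using one fixed reference site in each backbone hub if the hubs are cubes. The system is *ferromagnetic* (F) if, for growing backbone cubes $V$ with free boundaries,
$$\limsup_V\ \frac1{|V|^2}\sum_{i,j\in V}\Big(\mathbb E\langle\delta_{\sigma_i,\sigma_j}\rangle-\frac1Q\Big)>0. \tag{4}$$

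For a finite set $\Delta$, consider the largest total variation distance between the laws of its spins under two boundary conditions imposed at distance $r$. The system is *paramagnetic* (P) if the disorder average of this distance is at most $C|\Delta|e^{-cr}$. The Gibbs state is then almost surely unique, and $\mathbb E|\langle\delta_{\sigma_i,\sigma_j}\rangle-1/Q|$ decays exponentially. This excludes antiferromagnetic and spin-glass order as well.

**Tools.** We use three known results.

(T1) *Disagreement percolation* [9]. Group the spins into finite blocks, and call two blocks adjacent if they interact. Let $\rho_X$ be the largest total variation distance between two conditional laws of the block $X$ given all other spins. Declare each block open independently with probability $\rho_X$. The influence of the boundary on $\Delta$ is then at most the probability of an open path from $\Delta$ to the boundary.

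We will always compare such a path with a path in a site percolation of fixed dependence range and small density. Its probability decays exponentially, by path counting. Spins that were summed out in bounded groups are conditionally independent given the remaining spins, so they inherit the bound. With single sites as blocks, (T1) shows that all our lattices are paramagnetic at high temperature.

(T2) *Bond percolation on $\mathbb Z^d$* [10,11]. For $p<p_c$, connection probabilities decay exponentially. For $p>p_c$ and fixed $a>0$, with probability at least $1-Ce^{-cr}$ a cube of side $r$ contains a cluster joining opposite faces and no other cluster of diameter at least $ar$.

(T3) *Connectedness of boundaries* [12]. Call two sites $*$-adjacent if their distance is one. In a cube, let $A$ be $*$-connected and let $D$ be a $*$-component of its complement. Then the sites of $D$ that are $*$-adjacent to $A$ form a $*$-connected set. Moreover, a minimal edge cutset is connected through shared plaquettes.

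It follows that at most $C^k$ minimal cutsets of $k$ edges separate two given sites. The same bound holds for sets of $k$ sites that are connected by steps of bounded length and meet every path between the two sites. Indeed, the bounding box of such a set must contain one of the two sites or span the cube, since otherwise the complement of the box is connected.

## III. Results

**Theorem 1.** *On the Lieb lattice, let $x_*=\sqrt{p_c}$, which equals $1/\sqrt2$ for $d=2$.*

*(a) If $x<x_*$, then for all large $Q$ the system is P at every temperature.*

*(b) If $x_*<x<1$, there is $\kappa>0$ such that, for all large $Q$, the system is F whenever $Q^{1-\kappa}\le e^{1/T}\le Q^{1+\kappa}$.*

*(c) There are $x_1>x_*$ and $Q_1$, depending only on $d$, such that for $x\le x_1$ and $Q\ge Q_1$ the system is P whenever $e^{1/T}\ge36Q^2$.*

For $x_*<x\le x_1$ and large $Q$, cooling therefore produces the sequence P, F, P. The tip of the ferromagnetic region tends to $x_*$ as $Q\to\infty$, while its low-temperature end stays beyond $x_1$.

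The next two theorems hold for every $Q\ge3$ and $d\ge2$.

**Theorem 2.** *Let $1/2<x<1$. Define $T_*=1/\ln y_*$, where $y_*$ is the unique root greater than one of*
$$x\,[1+(Q-1)y]^2=(1-x)\,y\,(y+Q-1)^2. \tag{5}$$
*For any $0<T_1<T_*<T_2<T_3$, there is a necklace lattice with point hubs that is F for $T_2\le T\le T_3$ and P for all $T\le T_1$.*

**Theorem 3.** *There are positive constants $c_1<c_2<c_3$ and $\varepsilon_0$, depending on $Q$ and $d$, with the following property. For every $\varepsilon=1-x\in(0,\varepsilon_0)$, some periodic induced subgraph of $\mathbb Z^d$ is F for $c_1\le\varepsilon e^{1/T}\le c_2$ and P for all $\varepsilon e^{1/T}\ge c_3$.*

### A. Ferromagnetic order on the Lieb lattice

Summing over the midpoints gives each backbone edge a weight $w^\delta$, determined by the signs of its two bonds:
$$w_{++}=1+v,\quad v=\frac{(y-1)^2}{2y+Q-2},\qquad w_{+-}=\frac{Q}{y+y^{-1}+Q-2}\le1,\qquad 1\le w_{--}\le1+\frac1{Q-2}. \tag{6}$$
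The $(++)$ edges form a bond percolation $\mathcal F$ of density $p=x^2$.

We first prove Theorem 1(b), so $p>p_c$. Take $\kappa\le1/4$ and put $\lambda=12Q^{3\kappa}$. In the stated temperature window and for large $Q$, we have $v\ge Q/\lambda$, and $\lambda^{-1}\le w\le\lambda$ on all edges outside $\mathcal F$.

Apply the random-cluster expansion [13] to the edges of $\mathcal F$ only. A subset $\omega\subset\mathcal F$ with $k(\omega)$ clusters has weight
$$W(\omega)=v^{|\omega|}Q^{k(\omega)}Y(\omega). \tag{7}$$
Here $Y(\omega)$ is the average of $\prod_{e\notin\mathcal F}w_e^{\delta_e}$ over independent uniform colours of the clusters. In the associated joint measure, sites in one cluster have equal spins. The factor $Y$ is nonlocal and prevents the usual comparison with percolation, so we use contours.

**Step 1: good cells.** Divide $V$ into cubic cells $C_z$ of side $L$, a multiple of 12, indexed by the sites $z$ of a coarse cube. Let $B_z\subset V$ be a cube of $5^d$ cells that contains all cells within coarse distance 2 of $z$. It lies within coarse distance 4 of $z$.

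Call a cluster *long* if its diameter is at least $L/4$. Call $z$ *good* if both of the following hold, and *bad* otherwise.

- The graph $\mathcal F\cap B_z$ has a cluster $G$ that joins opposite faces of $B_z$ and meets the central subcube of $C_z$ of side $L/3$.
- The graph $\mathcal F\cap B_z$ has only one long cluster, and this remains true after deleting any single edge.

Deleting a given edge amounts to conditioning on its absence, which increases probabilities by a factor of at most $1/(1-p)$. Apply (T2) to $B_z$ and to the subcube, and take a union bound over edges. This shows that the probability $\pi$ of being bad tends to zero as $L\to\infty$.

**Step 2: defects.** Call $z$ *defective* if it is bad, or if $\omega$ omits an edge that lies on a cycle of $\mathcal F\cap B_z$.

Suppose that $z$ is not defective. Each bridge of $G$ splits it into two parts, exactly one of which is long. Orient the bridge toward that part. The tree of two-edge-connected components of $G$ then has a sink $G_0$, and no branch attached to $G_0$ is long. Hence $G_0$ comes within distance $L/4+1$ of every site of $G$. It therefore meets $C_z$ and has diameter greater than $2L$.

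All edges of $G_0$ belong to $\omega$. Thus $\omega\cap B_z$ has exactly one long cluster, $G_z\supset G_0$. This has two consequences.

1. Any $\omega$-path that starts in $C_z$ and travels a distance $L/4$ is connected to $G_z$.
2. If $z$ and $z'$ are $*$-adjacent and non-defective, then $G_z$ and $G_{z'}$ are connected. Indeed, $G_z$ contains a long path that starts in $C_z$ and lies in $B_{z'}$.

**Step 3: erasing a contour.** A *contour* $\Gamma$ is a maximal set of defective sites connected by steps of length at most 6. Let $A$ be the set of coarse sites within distance 5 of $\Gamma$. This set is $*$-connected, and the sites just outside it are non-defective. The number $n_\Gamma$ of edges that touch its cells satisfies $n_\Gamma\le C_dL^d|\Gamma|$.

Obtain $\omega'$ from $\omega$ by adding all edges of $\mathcal F\cap B_z$ for $z\in\Gamma$. We claim that
$$Y(\omega')\ge\lambda^{-2n_\Gamma}Y(\omega). \tag{8}$$

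Let $D_1,D_2,\dots$ be the $*$-components of the complement of $A$, regarded as unions of cells. Each is at distance greater than $L$ from the others and from the modified boxes.

Suppose that an $\omega$-cluster meets $D_i$ and also meets another component or a modified box. It then contains a long path starting in a cell of $D_i$ that is $*$-adjacent to $A$. By (T3) and the two consequences above, there is at most one such cluster for each $i$. Call it the main cluster of $D_i$. Every other cluster that meets $D_i$ meets no other $D_j$ and is unchanged in $\omega'$.

Condition on the colours of the main clusters. The patterns $(\delta_e)_{e\subset D_i}$ are then independent for different $i$. By colour symmetry, their laws do not depend on the conditioning, and these laws are the same for $\omega$ and $\omega'$. The edges inside the $D_i$ therefore contribute the same average in both cases. At most $n_\Gamma$ edges remain, which proves (8).

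Let $g$ be the increase in the number of independent cycles from $\omega$ to $\omega'$. Since $k(\omega)-k(\omega')=|\omega'\setminus\omega|-g$,
$$\frac{W(\omega')}{W(\omega)}=\Big(\frac vQ\Big)^{|\omega'\setminus\omega|}Q^g\,\frac{Y(\omega')}{Y(\omega)}\ge\lambda^{-3n_\Gamma}Q^g. \tag{9}$$

**Step 4: the Peierls sum.** Put $\alpha=1/(2\cdot17^d)$. Any half of $\Gamma$ contains at least $\alpha|\Gamma|$ sites whose boxes are disjoint.

If at least half of $\Gamma$ is good, each such box supplies a new independent cycle, so $g\ge\alpha|\Gamma|$. The map $\omega\mapsto\omega'$ is at most $2^{n_\Gamma}$ to one. The disorder probability that more than half of $\Gamma$ is bad is at most $2^{|\Gamma|}\pi^{\alpha|\Gamma|}$. Therefore
$$\mathbb E\,\mathrm{Prob}(\Gamma\text{ is a contour})\le(2\lambda^3)^{n_\Gamma}Q^{-\alpha|\Gamma|}+2^{|\Gamma|}\pi^{\alpha|\Gamma|}. \tag{10}$$
Choose $L$ large, then $\kappa$ with $9\kappa C_dL^d\le\alpha/2$, and then $Q$ large. The right side becomes at most $2\zeta^{|\Gamma|}$, with $\zeta$ as small as we wish.

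Suppose that two coarse sites are not joined by a $*$-path of non-defective sites. By (T3), some contour then meets every path between them. Summing (10) bounds the probability of this by $1/2$. Otherwise the two cells contain connected sites, which have equal spins. The left side of (4) is thus at least $1/(2L^{2d})-1/Q$, which is positive for large $Q$. ∎

### B. The paramagnetic phase on the Lieb lattice

Tile the backbone with translates of $\{-2,\dots,2\}^d$. In a tile with centre $a$, put $a'=a+e_1$. Call the four sites $a\pm e_2$ and $a'\pm e_2$ *inner*. The tile is a *trap* if:

- the central edge $aa'$ and the four edges from $a$ and $a'$ to inner sites are $(++)$;
- the two edges from $a\pm e_2$ to $a'\pm e_2$ are $(+-)$;
- all other edges that touch inner sites are $(--)$.

These defining edges lie inside the tile, and none joins two sites of its surface.

Each of the two side paths from $a$ to $a'$ has transmissivity $t_+^5t_-$. By (2) and (3), its weight is at most $1-t_+^6\le6Q/y$. The central edge has weight at most $y$. The three paths together therefore have weight at most
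$$y\,(6Q/y)^2\le1\qquad\text{for }y\ge36Q^2. \tag{11}$$
At low temperature, a trap thus turns its central edge antiferromagnetic. Let $\mathcal S$ be $\mathcal F$ with the central edges of all traps removed.

**Lemma 1.** *There is $x_1>x_*$ such that, uniformly for $x\le x_1$, a given site is connected in $\mathcal S$ to distance $r$ with probability at most $Ce^{-cr}$.*

*Proof.* We use the method of Aizenman and Grimmett [14]. Give each edge an independent label, $(+-)$ or $(--)$, to be used if the edge is not in $\mathcal F$. Call a tile *active* if its labels are those required for a trap. Tiles are active independently of each other and of $\mathcal F$. The probability $s$ of being active is at least some $s_0>0$ for $p$ near $p_c$.

Let $E_r$ be the connection event. Call a tile *interior* if it lies within the ball of radius $r$ about the starting site, at distance at least 10 from that site and from the exterior of the ball. Give the edges that touch interior tiles density $p'$, and all other edges density $p$. Let $\theta(p',s)$ be the probability of $E_r$. We claim that, for $p$ and $p'$ near $p_c$,
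$$|\partial_{p'}\theta|\le-C_0\,\partial_s\theta, \tag{12}$$
with $C_0$ independent of $r$ and $s$.

By Russo's formula, it is enough to consider a pivotal edge touching an interior tile $R$. We must show that changing boundedly many nearby edges makes the activity of $R$ pivotal.

Delete from $\mathcal S$ all edges that touch $R$. The event $E_r$ now fails. However, there are sites $u_1,u_2$ just outside $R$ that are connected to the starting site and to the exterior, respectively.

We can arrange that $u_1$ and $u_2$ have different neighbours in $R$. If they share one, move from $u_1$ parallel to the face of $R$ to an adjacent site $u_3$, also next to $R$. If $u_3$ is connected to the exterior, use it in place of $u_2$. Otherwise add the edge $u_1u_3$ to $\mathcal F$ and use $u_3$ in place of $u_1$. This addition neither affects any trap nor produces $E_r$.

The tile without its inner sites is two-connected, because its surface is two-connected and each other site lies on a path between two surface sites. By Menger's theorem, it contains two disjoint paths from the neighbours of $u_1,u_2$ to $\{a,a'\}$. Among the edges touching $R$, put in $\mathcal F$ exactly these paths, the two edges to $u_1,u_2$, and the five $(++)$ edges of a trap. Now $E_r$ occurs if and only if $R$ is inactive. This proves (12).

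Choose a small $\xi>0$ with $2C_0\xi\le s_0$. For $|p-p_c|\le\xi$, integrating (12) gives $\theta(p,s)\le\theta(p-2\xi,0)$. The latter event requires a subcritical crossing of an annulus of width at least $r-C$, so (T2) applies. For $p<p_c-\xi$, use $\mathcal S\subset\mathcal F$. The lemma follows with $x_1=\sqrt{p_c+\xi}$. ∎

*Proof of Theorem 1(c).* Sum over the inner spins of every trap. By (11), this leaves a weight at most one on the central edge. The $(--)$ edges of the trap leave a further factor $\Phi$, which depends only on spins in the tile and satisfies
$$1\le\Phi\le\Big(1+\frac1{Q-2}\Big)^{8d}.$$

Take as blocks the clusters of $\mathcal S$, with these inner sites removed. Interacting blocks are within distance 4 of each other. Every pair weight between different blocks is at most $1+1/(Q-2)$.

Let $\nu_X$ be the law defined by the pair weights inside a block $X$. Each spin is uniform under $\nu_X$, by symmetry. The conditional law of $X$ given the other spins has a density with respect to $\nu_X$ proportional to some $U$, where
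$$U\le\Big(1+\frac1{Q-2}\Big)^{10d|X|}.$$
Also, $U\ge1$ whenever no edge leaving $X$ has equal spins at its ends. That event has $\nu_X$-probability at least $1-2d|X|/Q$. Hence every conditional law is within $12d|X|/(Q-1)$ of $\nu_X$, and
$$\rho_X\le\frac{24d|X|}{Q-1}. \tag{13}$$

Divide the backbone into cubes of side $\ell\ge5$. Mark a cube if it meets a block of diameter greater than $\ell$, or an open block of diameter at most $\ell$. Decide whether a block is open using an independent uniform variable attached to its lexicographically first site. In units of cubes, the marks then have a dependence range bounded independently of $\ell$. By Lemma 1 and (13), their density is at most
$$\ell^d\Big[Ce^{-c\ell}+\frac{24d(\ell+1)^d}{Q-1}\Big].$$
This is arbitrarily small if we take first $\ell$ and then $Q$ large. An open path of blocks gives a $*$-path of marked cubes, so (T1) proves the claim. ∎

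For Theorem 1(a), $\mathcal F$ itself is subcritical. The same argument applies at every temperature, with the clusters of $\mathcal F$ as blocks and no use of traps. ∎

### C. Phases of the necklace lattices

Sum over the interiors of the chains. A chain with $N$ negative bonds becomes a link with coupling $f=f(t)$, where $t=t_+^{b-N}t_-^N$. Let $f_{\max}\le1/T$ be the largest possible value of $|f|$. The *coupling of a bundle* is the sum of its $m$ independent link couplings.

Call a hub *clean* if all its internal bonds are positive. Clean cubes behave almost like single spins.

**Lemma 2.** *Each state of a cubic hub can be assigned a colour, with a constant state assigned its own colour, so that the following holds. Given all spins outside a clean hub, its states of any one colour have total weight at most $1+\eta$ times that of the corresponding constant state, where $\eta=Q^{n^d}/y$.*

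*Proof.* Suppose that in every coordinate direction there is a monochromatic slice of the cube. Slices in different directions intersect, so all these slices share one colour, which we assign to the state. Otherwise assign the colour of a fixed corner.

Consider a nonconstant state with $h$ unsatisfied internal bonds and $k$ contacts that differ from the assigned colour. We show that $h\ge k+1$.

If some direction has no monochromatic slice, then $h\ge n=2dm+1\ge k+1$. Otherwise, join each of the $k$ contacts to a monochromatic slice along the normal to its face. These segments can be taken edge-disjoint, and each contains an unsatisfied bond. If $k\ge1$, a line through one such contact within its face contains one more. If $k=0$, then $h\ge1$ because the state is nonconstant.

Making the state constant gains a factor $y^h$ inside the hub and loses at most $y^k$ on the links. Summing over at most $Q^{n^d}$ states proves the lemma. ∎

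Point hubs are always clean, and for them we set $\eta=0$.

**Lemma 3.** *Fix $\gamma>0$ and take $m\ge m_0(d,Q,\gamma)$. For cubic hubs, assume also that $\eta$ and $dn^d(1-x)$ are at most $m^{-2}$.*

*(i) If $\mathbb Ef\le-\gamma f_{\max}$, the system is P.*

*(ii) If $\mathbb Ef\ge\gamma f_{\max}$ and $f_{\max}\ge\gamma$, the system is F.*

*Proof.* (i) Call a backbone edge good if its $m+1$ hubs are clean and all its bundles have nonpositive coupling. By Hoeffding's inequality, it is bad with probability at most $me^{-m\gamma^2/2}+(m+1)/m^2$.

Sum over the interior of a good necklace, with the states of its two end hubs fixed. By Lemma 2, restricting the intermediate hubs to constant states changes the result by a factor of at most $(1+\eta)^m$.

The $m-2$ middle bundles then have joint transmissivity of modulus at most $(Q-1)^{-(m-2)}\le2^{2-m}$. Their transfer matrix is therefore constant up to a factor $1\pm Q2^{2-m}$. So the necklace weight is a product of functions of the two separate end states, up to a factor that tends uniformly to one as $m\to\infty$.

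Use the backbone hubs as blocks in (T1). A hub whose $2d$ edges are all good has $\rho_X\to0$ as $m\to\infty$. Open hubs thus have small density and a fixed dependence range, which proves (i).

(ii) Now call an edge good if its hubs are clean and all its bundles have coupling at least $m\gamma f_{\max}/2$. It is bad with probability at most $\pi=me^{-m\gamma^2/8}+(m+1)/m^2$.

For positive couplings $K_1,\dots,K_m$ in series, the inequality $1-\prod t_j\le\sum(1-t_j)$ gives a total coupling of at least $\min_jK_j-\ln(mQ)$. Together with Lemma 2, this shows that for large $m$ a good edge couples constant end states with strength at least $m\gamma f_{\max}/4$. On any edge, changing one end state alters the logarithm of the weight by at most $mf_{\max}$.

Suppose that backbone hubs $i$ and $j$ have different colours. Remove the monochromatic component of $i$, and let $D$ be the remaining component that contains $j$. The edges leaving $D$ form a minimal cutset, and on each of them the two end colours differ.

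Fix such a cutset with $k$ edges. By Lemma 2, we may require its clean end hubs to be constant, at a cost of a factor $(1+\eta)^{2k}$. Apply each of the $Q-1$ nontrivial cyclic shifts of colour to all hubs in $D$. Each good edge of the cutset has equal end colours for exactly one shift.

Put $\alpha=\gamma/(20Q)$. If at most $\alpha k$ edges of the cutset are bad, the gain in logarithmic weight, averaged over the shifts, is at least
$$kmf_{\max}\Big[\frac{(1-\alpha)\gamma}{4Q}-\alpha\Big]\ge\frac{km\gamma^2}{8Q}.$$
By Jensen's inequality, the colours differ across the whole cutset with probability at most $(1+\eta)^{2k}e^{-km\gamma^2/(8Q)}$.

Edges that share no hub are independent. Hence more than $\alpha k$ edges are bad with probability at most $2^k\pi^{\alpha k/(4d)}$.

Summing over cutsets by (T3), the averaged probability that $i$ and $j$ differ in colour tends to zero as $m\to\infty$, uniformly in $i$, $j$ and $V$. A reference spin differs from the colour of its hub with probability at most $2/m^2$. This proves (4). ∎

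### D. The sign of the mean coupling

It remains to find the sign of $\mathbb Ef$. Put
$$a_1=xt_++(1-x)t_-,\qquad a_2=xt_+^2+(1-x)t_-^2,\qquad u=t_+^b.$$
Then $\mathbb Et=a_1^b$, $\mathbb Et^2=a_2^b$ and $|t|\le u$. From (3),
$$a_1-a_2=Q(y-1)\Big[\frac{x}{(y+Q-1)^2}-\frac{(1-x)y}{[1+(Q-1)y]^2}\Big]. \tag{14}$$

*Proof of Theorem 2.* The function $\varphi(y)=y(y+Q-1)^2/[1+(Q-1)y]^2$ equals one at $y=1$ and diverges as $y\to\infty$. Its derivative has the sign of
$$(Q-1)y^2+[3-(Q-1)^2]\,y+(Q-1),$$
whose roots have product one. The derivative therefore changes sign at most once for $y>1$. Since $x/(1-x)>1$, Eq. (5) has exactly one root $y_*>1$. By (14), $a_1>a_2$ for $T>T_*$, and $0<a_1<a_2$ for $T<T_*$.

On $[T_2,T_3]$, $u\to0$ uniformly as $b\to\infty$, and $f(t)\ge Qt-Ct^2$ for small $|t|$. Thus $\mathbb Ef\ge Qa_1^b-Ca_2^b>0$ for large $b$.

As $T\to0$, $f$ becomes unbounded and this expansion fails. Instead, set $\psi(t)=f(t)-Qt$ and use
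$$f'(t)=\frac{Q}{1+(Q-2)t-(Q-1)t^2}.$$
For $t<0$, this shows that $\psi$ is increasing and that $\psi(t)\le-Q(Q-2)t^2/2\le-t^2$. For $0\le t\le1/2$, it shows that $\psi(t)\le0$. Only chains with $N=0$ can therefore have $\psi>0$. For them,
$$\psi(u)\le\chi:=-\ln(1-u)-u,\qquad\chi\ge u^2/2.$$

A chain with $N=1$ has $t\le-s$, where $s=u/(Q-1)\le u/2$. Hence
$$\psi(t)\le\psi(-s)=-\chi+s-\ln(1+s)\le-\tfrac34\chi.$$
Such chains are $b(1-x)/x$ times as likely as those with $N=0$. Once this ratio is at least 3, half of their contribution cancels the entire positive contribution. Consequently,
$$\mathbb Ef\le Qa_1^b-\tfrac12\,\mathbb E[t^2;\,t<0]=Qa_1^b-\tfrac14\big(a_2^b-\tilde a^{\,b}\big), \tag{15}$$
where $\tilde a=xt_+^2-(1-x)t_-^2$.

The ratios $a_1/a_2$ and $\tilde a/a_2$ extend continuously to $T=0$, and they lie in $(0,1)$ throughout $[0,T_1]$. For one sufficiently large $b$, Eq. (15) therefore gives $\mathbb Ef<0$ on all of $(0,T_1]$.

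Fix such a $b$, large enough also for the interval $[T_2,T_3]$. As $T\to0$, $Tf$ tends to $1$ for $N=0$, to $-1$ for $N=1$, and to $0$ otherwise. Thus
$$T\,\mathbb Ef\to x^b-bx^{b-1}(1-x)<0.$$
By compactness and $f_{\max}\le1/T$, a single $\gamma$ satisfies Lemma 3(i) on $(0,T_1]$ and Lemma 3(ii) on $[T_2,T_3]$. ∎

*Proof of Theorem 3.* Use cubic hubs and take $b=\lceil2/\varepsilon\rceil$. The constants below do not depend on $\varepsilon$, provided it is small.

By (3), $a_1\ge(1-2\varepsilon)t_+$, so $\mathbb Et\ge e^{-5}u$. If $u$ is below a constant $u_0(Q)$, it follows that
$$\mathbb Ef\ge Qe^{-5}u-Cu^2\ge cu,\qquad cu\le f_{\max}\le Cu.$$
When $\varepsilon y$ stays in a compact subset of $(0,\infty)$, we have $u=e^{-2Q/(\varepsilon y)}+o(1)$ as $\varepsilon\to0$. Choose $c_2$ small and put $c_1=c_2/2$. The inequalities of Lemma 3(ii) then hold for $c_1\le\varepsilon y\le c_2$, with a fixed $\gamma$.

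At low temperature, put $\ell=-\ln(1-u)$. For $N=1$, Eq. (3) gives
$$(1-u)/2\le1-t_+^{b-1}\le1+(Q-1)t\le1-u.$$
Hence $f=\ell+O(1)$ for $N=0$, $f=-\ell+O(1)$ for $N=1$, and $f=O(1)$ for $N\ge2$. The first two cases have probabilities tending to $e^{-2}$ and $2e^{-2}$. So
$$\mathbb Ef\le-\ell/10+C,\qquad f_{\max}\le\ell+C.$$
Since $1-u\le bQ/y\le3Q/(\varepsilon y)$, we obtain $\mathbb Ef\le-f_{\max}/20$ whenever $\varepsilon y\ge c_3$, for a large constant $c_3$.

Finally, fix $m$ as in Lemma 3. Its conditions on cubic hubs hold for all small $\varepsilon$, because $y\ge c_1/\varepsilon$ in both temperature ranges. ∎

### E. Origin of the reentrance

The proofs suggest a simple physical picture. On the Lieb lattice at $y\approx Q$, the middle spin of a $(+-)$ edge can release its frustration and gain an entropy $\ln Q$. Aligning the ends of that edge then costs only a bounded factor, while each cycle of $(++)$ edges gains a factor $Q$. At lower temperature this entropy no longer compensates for the energy, and the traps cut the ferromagnetic network.

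On the necklace lattices, the mean coupling of weak chains is approximately
$$Qa_1^b-\tfrac12Q(Q-2)a_2^b.$$
The second term vanishes for Ising spins. For $Q\ge3$, it converts fluctuations of either sign into an antiferromagnetic tendency, and it dominates below $T_*$. Antiferromagnetic order does not follow, because each negative bundle transmits at most a fraction $1/(Q-1)$ of a correlation. This realizes the mechanism proposed in Ref. [3]. Setting $Q=2$ in Eq. (5) gives $y=x/(1-x)$, which is the Nishimori line [15].

## IV. Conclusion

We have proved that the $\pm J$ Potts spin glass can pass from a ferromagnet to a paramagnet upon cooling on Euclidean lattices of every dimension $d\ge2$. For large $Q$, this happens on the Lieb lattice. For every $Q\ge3$, it happens with nearest-neighbour bonds on periodic subgraphs of $\mathbb Z^d$, at arbitrarily weak frustration. On necklace lattices, the reentrant transition can be confined to an arbitrarily small neighbourhood of the curve (5).

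The necklace lattices depend on the concentration, and we have not estimated how large $Q$ must be in Theorem 1. We do not determine the behaviour between the stated temperature windows. Nor do we treat the undecorated hypercubic lattice or the particular hierarchical lattices of Ref. [3]. Whether the three-state model is reentrant on the Lieb lattice, or on $\mathbb Z^d$ itself, remains open.
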